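\documentclass[aps,preprint]{revtex4}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Group velocity and bandwidth of backward waves in arbitrary passive media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group velocity in a transparent isotropic left-handed medium is antiparallel to the wave vector. We find sharp finite-band forms of this rule for every homogeneous, local, passive medium, with any absorption, anisotropy, chirality or nonreciprocity. The first gives the least absorption at which the least damped wave can have the opposite sign of group velocity throughout a band. In particular, the fractional width of such a band is at most $2\,{\rm Im}\,n$. The second is a sum rule. The logarithmic bandwidths on which the two refractive indices stay in a prescribed region $K$ add up to at most an explicit number $L(K)$, and every division of $L(K)$ between the two polarizations occurs. The known optimal bounds for scalar media are special cases of the equal division. A passive chiral medium exceeds them, for one circular polarization, by a factor of exactly two in logarithmic bandwidth, and no passive local medium does better.
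\end{abstract}

\maketitle

\section{Introduction}

Veselago \cite{ve} showed that a medium with negative $\epsilon$ and $\mu$ carries backward waves, whose phase moves against the flow of energy. He also noted that such a left-handed medium (LHM) must be dispersive. Efros and Pokrovsky \cite{ep} expressed the difference between a LHM and a regular medium by two inequalities that do not depend on the sign given to the refractive index $n=n'+in''$. In a LHM the group velocity (GV) is antiparallel to the wave vector, and $n'n''<0$. Both were proved for isotropic media, and the first only for negligible absorption. With absorption the GV of a backward wave can have either sign \cite{dol}.

Later work made the connection between dispersion and loss quantitative. Stockman \cite{st} and Kinsler and McCall \cite{km} obtained criteria for negative refraction that involve the loss at all frequencies. Skaar and Seip \cite{ss} found the least variation of a negative index on a transparent band, and the limit $c/(2-n)$ on its GV. They also estimated the effect of a slowly varying loss. Seip and Skaar \cite{ss2} found the least loss that allows a constant $n'<1$ on a band. Lind-Johansen, Seip and Skaar \cite{lss} proved that the least uniform deviation from $-1$ on $[\omega_1,\omega_2]$ is $2(\omega_2-\omega_1)/(\omega_2+\omega_1)$. Related bounds follow from sum rules for Herglotz functions \cite{gs,cm}; see Ref.~\cite{mm} for a recent review. For general media, Welters, Avniel and Johnson \cite{waj} proved that the energy velocity does not exceed $c$.

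The sharp bandwidth bounds of Refs.~\cite{ss,ss2,lss} concern one function that is analytic in the upper half-plane $\mathbb{C}_+$ and obeys $n(-\bar\omega)=\overline{n(\omega)}$. The index of a wave in a general medium has neither property. For example, two Lorentz oscillators with different frequencies, whose axes are transverse and form an angle of $45^\circ$, give $2(n^2-1)=\chi_1+\chi_2\pm(\chi_1^2+\chi_2^2)^{1/2}$. This has branch points in $\mathbb{C}_+$. In chiral media, which are a known route to negative refraction \cite{tr,pe}, the symmetry exchanges the two polarizations.

In this paper we use neither property. Theorem 1 extends the GV theorem of Ref.~\cite{ep} to arbitrary loss and arbitrary tensors. Theorems 2 and 3 determine which frequency bands can carry an index in a given convex region. They contain the bandwidth bounds of Refs.~\cite{ss,ss2,lss} and show by how much these can be exceeded.

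We begin with the definition of the refractive index. We set $c=1$, take the time factor $e^{-i\omega t}$, and write $F=({\bf E},{\bf H})$ and $({\bf D},{\bf B})=M(\omega)F$. The medium is called passive if the $6\times6$ matrix $M$ is analytic in $\mathbb{C}_+$ and
\begin{equation}
M(-\bar\omega)=\overline{M(\omega)},\qquad {\rm Im}(\omega M)\ge0,\qquad M(iy)\to1\quad(y\to\infty).
\label{pas}
\end{equation}
Here the bar is the entrywise conjugate and ${\rm Im}X=(X-X^\dagger)/2i$. Nothing is assumed about the static limit. The Herglotz representation of $F^\dagger\omega MF$ strengthens the second condition to ${\rm Im}(\omega M)\ge{\rm Im}\,\omega$.

Fix a real unit vector ${\bf l}$. For a wave proportional to $e^{ik{\bf l}\cdot{\bf r}}$, Maxwell's equations are
\begin{equation}
\omega MF=kJF,\qquad J({\bf E},{\bf H})=(-{\bf l}\times{\bf H},\ {\bf l}\times{\bf E}).
\label{max}
\end{equation}
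The matrix $J$ is real and symmetric, and its eigenvalues $1,0,-1$ are all double. Also $F^\dagger JF=16\pi\,{\bf S}\cdot{\bf l}$, where ${\bf S}$ is the Poynting vector. We select the two roots $k_1,k_2$ that carry energy along ${\bf l}$ and put $n_j=k_j/\omega$. At positive frequencies $n_j''\ge0$, and a wave is backward when $n_j'<0$. The group index is $n_g=d\,{\rm Re}\,k/d\omega$. In this notation the GV theorem of Ref.~\cite{ep} says that $n_g>0$ in a transparent isotropic medium of either handedness.

Our extremal media are all of the following kind. Let $n_+$ be analytic in $\mathbb{C}_+$, with ${\rm Im}(\omega n_+)\ge{\rm Im}\,\omega$ and $n_+(iy)\to1$. Put $n_-(\omega)=\overline{n_+(-\bar\omega)}$ and
\begin{equation}
{\bf D}=\epsilon{\bf E}+i\kappa{\bf H},\quad{\bf B}=\mu{\bf H}-i\kappa{\bf E},\qquad
\epsilon=\mu=\frac{n_++n_-}{2},\quad\kappa=\frac{n_+-n_-}{2}.
\label{chi}
\end{equation}
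Then $M$ is multiplication by $n_\pm$ on the orthogonal subspaces ${\bf H}=\mp i{\bf E}$, and $J$ preserves these subspaces. Hence Eq.~(\ref{pas}) holds. This is an isotropic, reciprocal, chiral medium whose circularly polarized waves have the indices $n_\pm$ in every direction.

\section{General theorems}

We first collect the properties of the roots that hold in every passive medium.

{\it {\bf Lemma:} For $\omega\in\mathbb{C}_+$, Eq.~(\ref{max}) has exactly two roots $k_1,k_2$ in $\mathbb{C}_+$, counted with multiplicity. They are the roots with ${\bf S}\cdot{\bf l}>0$. Moreover:

(a) ${\rm Im}\,k_j\ge{\rm Im}\,\omega$.

(b) $k_1+k_2$ and $k_1k_2$ are analytic, and the pair $\{n_1,n_2\}$ at $-\bar\omega$ is the complex conjugate of the pair at $\omega$.

(c) At $\omega=iy$ one has $n_j'\ge1$, and $n_j\to1$ as $y\to\infty$.

(d) The pair has a finite nontangential limit at almost every real $\omega$. A given real number $p<1$ is one of the limiting indices only on a set of measure zero.}

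{\it {\bf Proof:}} The coefficient of $k^4$ in $\det(\omega M-kJ)$ is the determinant of the block of $\omega M$ on $\ker J$. This block has a positive definite imaginary part, so the polynomial has degree four. Equation~(\ref{max}) gives Poynting's relation
\begin{equation}
{\rm Im}\,k\;F^\dagger JF=F^\dagger{\rm Im}(\omega M)F\ge{\rm Im}\,\omega\,|F|^2\ge{\rm Im}\,\omega\,|F^\dagger JF|.
\label{poy}
\end{equation}
Thus no root is real, ${\rm Im}\,k$ has the sign of ${\bf S}\cdot{\bf l}$, and (a) holds.

Replace $\omega M$ by $(1-s)\omega M+is$ with $0\le s\le1$. The imaginary part stays positive definite, so the degree stays four and no root crosses the real axis. At $s=1$ the roots are $\pm i$, both double. Hence two roots lie in $\mathbb{C}_+$. Their symmetric functions are analytic by the argument principle. Conjugating Eq.~(\ref{max}) completes (b).

At $\omega=iy$, (a) reads $n_j'\ge1$. The roots of $\det(M-nJ)$ tend to $\pm1$ as $y\to\infty$, which gives (c).

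For $p<1$ both numbers $k_j-p\omega$ lie in $\mathbb{C}_+$. So does their sum, and so does a suitable analytic square root of their product. By the theorems of Fatou and Privalov, an analytic map into $\mathbb{C}_+$ has finite nonzero nontangential limits almost everywhere. This proves (d). $\square$

{\it {\bf Notes:}} 1. At real frequencies $k_j$ and $n_j$ mean these limits. Where ${\rm Im}(\omega M)$ is positive definite, they are simply the roots with ${\bf S}\cdot{\bf l}>0$.

2. The zeros of $(k_1-k_2)^2$ are isolated, unless $k_1\equiv k_2$. Away from them both roots are locally analytic. Isolated points are removable for continuous superharmonic functions \cite{ra}. Therefore the least attenuation constant
\begin{equation}
\alpha(\omega)=\min_j{\rm Im}\,k_j(\omega)
\end{equation}
is superharmonic in $\mathbb{C}_+$. The same is true of $u(n_1)+u(n_2)$ if $u$ is continuous and superharmonic on an open set containing the values of $n_j$. This property, familiar from the subharmonicity of the spectral radius \cite{ra}, takes the place of analyticity.

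Let $I=(\omega_1,\omega_2)$ with $\omega_1>0$. To speak of a GV on $I$ we need some smoothness. We call $I$ regular if the pair $\{k_1,k_2\}$ extends continuously to $I$ and, at each point of $I$, a root with ${\rm Im}\,k=\alpha$ continues analytically through that point. We call this root the least damped wave. Define
\begin{equation}
q(\omega)=\int_{\omega_1}^{\omega}\frac{(\lambda^2-t^2)\,dt}{\sqrt{(t^2-\omega_1^2)(\omega_2^2-t^2)}},
\end{equation}
where $\lambda\in I$ is fixed by $q(\omega_2)=0$.

{\it {\bf Theorem 1:} Suppose that the least damped wave has $n_g\le g$ throughout a regular band $I$, where $g<1$. Then at every point of $I$
\begin{equation}
\alpha(\omega)\ge(1-g)\,q(\omega)\ge(1-g)\sqrt{(\omega-\omega_1)(\omega_2-\omega)}.
\label{t1}
\end{equation}
For every $I$ and $g<1$ there is a passive medium in which a backward wave has $n_g=g$ and ${\rm Im}\,k=\alpha=(1-g)q$ throughout $I$.}

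{\it {\bf Proof:}} We compare with the two-gap quasimomentum of Marchenko and Ostrovskii \cite{mo},
\begin{equation}
k_*(\omega)=\int_0^\omega\frac{(t^2-\lambda^2)\,dt}{\sqrt{(t^2-\omega_1^2)(t^2-\omega_2^2)}},
\end{equation}
where the root behaves as $t^2$ at infinity. The function $h={\rm Im}\,k_*-{\rm Im}\,\omega$ is harmonic in $\mathbb{C}_+$, continuous up to the real axis, and symmetric under $\omega\to-\bar\omega$. It equals $q>0$ on $I$, and it vanishes at infinity and on the real axis outside $\pm I$. Hence $h\ge0$. On $I$ the real part of $k_*$ is constant, so $\partial_yh=-1$ there, where $y={\rm Im}\,\omega$.

The function $W=\alpha-y-(1-g)h$ is superharmonic. By part (a) of the Lemma, its lower limit is nonnegative at infinity and at real points outside $\pm I$. Suppose that $\inf W<0$. By the minimum principle and the symmetry, the infimum is attained at some $\omega_0\in I$. Since $W$ is not constant, Hopf's boundary lemma gives
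\[
\liminf_{y\downarrow0}\frac{W(\omega_0+iy)-W(\omega_0)}{y}>0.
\]
On the other hand, if $k$ is the least damped wave at $\omega_0$, then
\[
\alpha(\omega_0+iy)\le{\rm Im}\,k(\omega_0+iy)=\alpha(\omega_0)+n_gy+o(y).
\]
The same lower limit is therefore at most $n_g-1+(1-g)\le0$. This contradiction shows that $W\ge0$, which is the first inequality.

Now take $n_+=[g\omega+(1-g)k_*-C]/\omega$ with real $C$. Then ${\rm Im}(\omega n_+)=y+(1-g)h$, so Eq.~(\ref{chi}) defines a passive medium. Its index $n_-$ differs only in the sign of $C$. On $I$ both waves have $n_g=g$ and attenuation $(1-g)q$. For large $C$ the wave $n_+$ is backward.

Finally, repeat the comparison with $k_*$ replaced by $\sqrt{(\omega-\omega_1)(\omega-\omega_2)}\sim\omega$. Now $h$ vanishes on the real axis outside $I$ and equals $\sqrt{(\omega-\omega_1)(\omega_2-\omega)}$ on $I$, where again $\partial_yh=-1$. Applied to the medium just constructed, the resulting bound is the second inequality. $\square$

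{\it {\bf Corollary 1:} If the least damped wave has $n_g\le0$ throughout a regular band with center $\omega_c$, then}
\begin{equation}
\frac{\omega_2-\omega_1}{\omega_c}\le2\,n''(\omega_c).
\label{c1}
\end{equation}

This is Eq.~(\ref{t1}) with $g=0$ at $\omega_c$. The constant 2 cannot be lowered, because the ratio of the last two members of Eq.~(\ref{t1}) at $\omega_c$ tends to one as the band narrows. For a backward wave, $n_g<0$ means that the GV is parallel to the wave vector. Thus absorption can reverse the rule of Ref.~\cite{ep} only on bands obeying Eq.~(\ref{c1}). When $\alpha=0$, Theorem 1 applied to small subintervals gives $n_g\ge1$, which contains that rule.

We turn to the bandwidth of a prescribed index. Let $K$ be a compact convex set with more than one point in the region $n'<1$, $n''\ge0$. It is the set of acceptable values of $n$. Let $u(n)$ be its harmonic measure, that is, the bounded harmonic function in $\mathbb{C}_+\setminus K$ with boundary values 1 on $K$ and 0 on the rest of the real axis. Define
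\begin{equation}
L(K)=\pi\int_1^\infty\frac{\partial u}{\partial n''}\bigg|_{n''=0}dn'.
\label{L}
\end{equation}
Let $N_K(\omega)\in\{0,1,2\}$ be the number of indices $n_1(\omega),n_2(\omega)$ that lie in $K$.

{\it {\bf Theorem 2:} In every passive medium and for every direction ${\bf l}$,}
\begin{equation}
\int_0^\infty N_K(\omega)\,\frac{d\omega}{\omega}\le L(K).
\label{t2}
\end{equation}

{\it {\bf Proof:}} {\it Step 1. Properties of $u$.} Put $u=1$ on $K\cap\mathbb{C}_+$. Then $u$ is continuous and superharmonic in $\mathbb{C}_+$. Choose $\eta>0$ so that $n'\le1-\eta$ on $K$. The rule $u(\bar n)=-u(n)$ continues $u$ harmonically to the half-plane $n'>1-\eta$ and to a neighborhood of infinity. Since $u$ is a smooth odd function of $1/n$ there,
\begin{equation}
|u(n)|\le C|n''|/|n|^2\qquad(n'\ge1).
\label{ub}
\end{equation}
Let $f=u+iv$ be analytic in $n'>1-\eta$, with $f(\infty)=0$. Then $v(\bar n)=v(n)$, and the Cauchy--Riemann equations give $L(K)=\pi v(1)$.

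We claim that $v\ge0$ for $n'\ge1$. Fix $x_0\ge1$. In the quadrant $n'>x_0$, $n''>0$, the function $u(2x_0-\bar n)-u(n)$ is bounded and superharmonic, and its lower limits on the boundary are nonnegative. It is therefore nonnegative, and it vanishes on the side $n'=x_0$. On that side we thus have $\partial v/\partial n''=\partial u/\partial n'\le0$. Since $v(\infty)=0$, the claim follows.

{\it Step 2. A superharmonic function of frequency.} Write $\omega=e^{x+i\varphi}$ with $0<\varphi\le\pi/2$. Part (a) of the Lemma says that ${\rm Im}[\omega(n_j-1)]\ge0$. Hence either $n_j''>0$, or else $n_j'\ge1$ and $|n_j''|\le|n_j-1|\sin\varphi$. It follows that
\[
U(x,\varphi)=u(n_1)+u(n_2)
\]
is well defined, bounded and superharmonic. By Eq.~(\ref{ub}), each term is at least $-C\varphi$. On the line $\varphi=\pi/2$ the pair $\{n_1,n_2\}$ is its own conjugate and lies in $n'\ge1$, so $U=0$.

As $\varphi\to0$, we have $u(n_j)\to1$ whenever $n_j$ tends to a point of $K$. The only possible exceptions are the endpoints of $K\cap\mathbb{R}$, and by part (d) they occur on a null set. Thus
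\[
\liminf_{\varphi\downarrow0}U(x,\varphi)\ge N_K(e^x)\quad\mbox{for almost every }x.
\]
In each strip $\varphi_0<\varphi<\pi/2$ the function $U$ is at least the Poisson integral of its boundary values. Letting $\varphi_0\to0$ and using Fatou's lemma, we obtain
\begin{equation}
U(x,\varphi)\ge\frac1\pi\int_{-\infty}^{\infty}\frac{\sin2\varphi\;N_K(e^t)\,dt}{\cosh2(x-t)-\cos2\varphi}.
\label{poi}
\end{equation}

{\it Step 3. The flux through the imaginary frequency axis.} Near the line $\varphi=\pi/2$, the symmetric function $f(n_1)+f(n_2)=U+iV$ is analytic in $x+i\varphi$. Divide Eq.~(\ref{poi}) by $\pi/2-\varphi$ and let $\varphi\to\pi/2$. On that line we find
\[
\frac{\partial V}{\partial x}=-\frac{\partial U}{\partial\varphi}\ge\frac1\pi\int_{-\infty}^{\infty}\frac{N_K(e^t)\,dt}{\cosh^2(x-t)}.
\]
By Step 1 and part (c), $V\ge0$ on the line and $V\to2v(1)$ as $x\to+\infty$. Integration over $x$ gives
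\[
\frac2\pi\int_{-\infty}^{\infty}N_K(e^t)\,dt\le2v(1)=\frac2\pi L(K).\qquad\square
\]

{\it {\bf Notes:}} 1. Theorem 2 is also a statement about the GV. Suppose that transparent waves with smooth dispersion take the real index $p<1$ at some frequencies. At each of them $\omega\,dn/d\omega=n_g-p$, which is positive by part (a). For $K=[p,p+s]$, Eq.~(\ref{hull}) below gives $L=s/(1-p)+o(s)$. Letting $s\to0$, we get
\begin{equation}
\sum\frac{1}{n_g-p}\le\frac1{1-p},
\end{equation}
where the sum runs over these frequencies and both polarizations. In an isotropic medium without chirality every term appears twice, and we recover the bound $n_g\ge2-p$ of Ref.~\cite{ss}.

2. The inequalities of both theorems also hold for waves refracted at a fixed angle of incidence $\theta$ from vacuum, with $k$ replaced by $k_z/\cos\theta$ and $z$ normal to the interface. Let $J_x,J_z$ be the matrices $J$ for ${\bf l}$ along $x$ and $z$. In Eq.~(\ref{max}) replace $M$ by $M-\sin\theta\,J_x$ and $J$ by $\cos\theta\,J_z$. The matrix $1-\sin\theta\,J_x$ is positive definite and is at least $\pm\cos\theta\,J_z$, and the roots $n$ still tend to $\pm1$ at $\omega=i\infty$. The Lemma therefore remains valid, and the proofs of the inequalities use nothing else.

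\section{Media with the largest bandwidth}

The sum rule is the only restriction on the bands. For a set $\Omega$ of positive frequencies, write $\beta(\Omega)=\int_\Omega d\omega/\omega$.

{\it {\bf Theorem 3:} Let $\Omega_+$ and $\Omega_-$ be finite unions of compact intervals in $(0,\infty)$. They may overlap, and one may be empty. A passive medium with one index in $K$ almost everywhere on $\Omega_+$, and the other in $K$ almost everywhere on $\Omega_-$, exists if and only if
\begin{equation}
\beta(\Omega_+)+\beta(\Omega_-)\le L(K).
\label{t3}
\end{equation}
It can be taken in the form (\ref{chi}), with $n_\pm\in K$ on $\Omega_\pm$. If $\Omega_+=\Omega_-$, it can be taken with $\kappa=0$.}

{\it {\bf Proof:}} Necessity is Theorem 2. For sufficiency, enlarge the sets until equality holds in Eq.~(\ref{t3}), keeping them equal if they were equal. Write $L=L(K)$.

{\it Step 1. A function for one band.} If $K$ meets the real axis, $\mathbb{C}_+\setminus K$ is simply connected. Let $\Phi$ map the strip $0<{\rm Re}\,w<1$ conformally onto it, with the side ${\rm Re}\,w=1$ going to the boundary of $K$ and the other side to the rest of the extended real axis. If $K$ does not meet the axis, $\mathbb{C}_+\setminus K$ is conformal to an annulus, and we let $\Phi$ be the covering map with the same correspondence of sides. In both cases $\Phi$ extends continuously to the sides, with values in the Riemann sphere, and $u(\Phi(w))={\rm Re}\,w$. After an imaginary shift of $w$, the map $\Phi$ inverts $f$ along the ray $(1,\infty)$. It then takes the segment from $0$ to $iL/\pi$ onto this ray, with $\Phi(iL/\pi)=1$.

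For $Z\in\mathbb{C}_+$ put
\begin{equation}
\nu(Z)=\Phi\left(\frac1{i\pi}\ln\frac{1-e^{-L}Z}{1-Z}\right).
\end{equation}
The fraction lies in $\mathbb{C}_+$, so $\nu$ is defined and ${\rm Im}\,\nu>0$. For $1<Z<e^L$ the fraction is negative, so $\nu(Z+i0)\in K$. For $Z<0$ it lies in $(e^{-L},1)$, so $\nu$ is real and larger than one. Also $\nu\to1$ at infinity. By reflection $\nu$ is analytic off $[0,\infty)$. A function with these properties is a Stieltjes function \cite{kk}:
\begin{equation}
\nu(Z)=1+\int_{[0,\infty)}\frac{d\sigma(t)}{t-Z},\qquad d\sigma\ge0.
\label{sti}
\end{equation}

{\it Step 2. A change of frequency.} With products over the components $[a,b]$ of the two sets, define
\begin{equation}
R(\omega)=\prod_{\Omega_+}\frac{1-\omega/b}{1-\omega/a}\;\prod_{\Omega_-}\frac{1+\omega/b}{1+\omega/a},\qquad
Z(\omega)=\frac{R-1}{R-e^{-L}}.
\end{equation}
Then $R(0)=1$ and $R(\infty)=e^{-L}$. Inside $\Omega_+$ and inside $-\Omega_-$ we have $R<0$, hence $1<Z<e^L$.

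Let $t_i$ be the poles of $R$. They are real and simple, and $R=e^{-L}+\sum_ir_i/(1-\omega/t_i)$. Each $r_i$ is $1-a/b$ times the values at $t_i$ of the other factors, which are positive. So $r_i>0$. Put $\rho=\sum_ir_i=1-e^{-L}$ and $Q=\sum_ir_i/(t_i-\omega)$. Then $R-1=\omega Q$ and
\[
\frac{\omega}{Z}=\omega+\frac{\rho}{Q}.
\]
The Cauchy--Schwarz inequality gives ${\rm Im}\,Q\ge|Q|^2\,{\rm Im}\,\omega/\rho$ in $\mathbb{C}_+$. Hence ${\rm Im}(\omega/Z)\le0$. Since $\omega/Z$ is analytic and not identically zero, it has no zeros in $\mathbb{C}_+$. Thus $Z$ is analytic and nonzero there, and
\begin{equation}
\arg\omega\le\arg Z\le\arg\omega+\pi.
\label{arg}
\end{equation}

{\it Step 3. The medium.} By Eq.~(\ref{arg}), $Z$ avoids $[0,\infty)$, so $n_+(\omega)=\nu(Z(\omega))$ is analytic in $\mathbb{C}_+$. It tends to one at infinity. By Eq.~(\ref{sti}),
\[
\omega(n_+-1)=\int\frac{d\sigma(t)}{t/\omega-Z/\omega}.
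\]
The denominator has a nonpositive imaginary part, so ${\rm Im}(\omega n_+)\ge{\rm Im}\,\omega$. Equation~(\ref{chi}) therefore defines a passive medium.

By Eq.~(\ref{arg}), $Z$ approaches $(1,e^L)$ from above when $\omega$ tends to an interior point of $\Omega_+$. It approaches from below when $\omega$ tends to an interior point of $-\Omega_-$. Hence $n_+\in K$ on $\Omega_+$, and $n_-(\omega)=\overline{n_+(-\omega)}\in K$ on $\Omega_-$. If the two sets coincide, $Z$ is even, so $n_+=n_-$ and $\kappa=0$. $\square$

{\it {\bf Corollary 2:} Among all passive media, the largest ratio $\omega_2/\omega_1$ of a band on which both indices lie in $K$ is $e^{L(K)/2}$. It is attained by an isotropic medium without chirality. The largest ratio for one index is $e^{L(K)}$. It is attained by one circular polarization in an isotropic chiral medium.}

\section{Bandwidth of a negative refractive index}

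The number $L(K)$ is easy to compute. Suppose that $K$ meets the real axis. Let $\psi$ map $\mathbb{C}_+\setminus K$ conformally onto $\mathbb{C}_+$, fixing infinity and taking the boundary on $K$ to $[\psi_1,\psi_2]$. Then $\pi u=\arg[(\psi-\psi_2)/(\psi-\psi_1)]$, and Eq.~(\ref{L}) gives
\begin{equation}
L(K)=\ln\frac{\psi(1)-\psi_1}{\psi(1)-\psi_2}.
\label{hull}
\end{equation}

Let $n_0<1$ be the desired index, and put $d=1-n_0$ and $\beta=\ln(\omega_2/\omega_1)$. For a real segment, a half-disk and a vertical segment we take, respectively, $\psi=n$, $\psi=n-n_0+\delta^2/(n-n_0)$ and $\psi=[(n-n_0)^2+\gamma^2]^{1/2}$, with $\delta<d$. Corollary 2 gives the following necessary and sufficient conditions for the band $[\omega_1,\omega_2]$.

\begin{center}
\begin{tabular}{l|c|c|c}
\hline
Requirement & $L(K)$ & Both indices & One index\\
\hline
$n''=0$, $|n'-n_0|\le\delta$ & $2\,{\rm artanh}(\delta/d)$ & $\delta\ge d\tanh\beta$ & $\delta\ge d\tanh(\beta/2)$\\
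$|n-n_0|\le\delta$ & $4\,{\rm artanh}(\delta/d)$ & $\delta\ge d\tanh(\beta/2)$ & $\delta\ge d\tanh(\beta/4)$\\
$n'=n_0$, $n''\le\gamma$ & $2\,{\rm arsinh}(\gamma/d)$ & $\gamma\ge d\sinh\beta$ & $\gamma\ge d\sinh(\beta/2)$\\
\hline
\end{tabular}
\end{center}

From top to bottom, the third column reproduces the scalar bounds of Refs.~\cite{ss}, \cite{lss} and \cite{ss2}. We now know that no anisotropy or magnetoelectric coupling improves them for unpolarized light. The last column is the true limit for one wave. For $n_0=-1$ the least uniform deviation is
\begin{equation}
\delta=2\,\frac{\sqrt{\omega_2}-\sqrt{\omega_1}}{\sqrt{\omega_2}+\sqrt{\omega_1}}
\qquad\mbox{instead of}\qquad
2\,\frac{\omega_2-\omega_1}{\omega_2+\omega_1}.
\end{equation}
With $\delta=0.1$ the largest ratio $\omega_2/\omega_1$ rises from $21/19$ to $(21/19)^2$. Skaar and Seip \cite{ss} remark that their bounds extend to modes that can be excited separately and causally. The last column shows that this extension also requires the symmetry $n(-\bar\omega)=\overline{n(\omega)}$ for the mode itself.

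The theorems also cover a desired index that is complex. Let $K$ be the disk $|n-n_0-i\gamma|\le\delta$ with $\delta<\min(\gamma,d)$, and put $s=(\gamma^2-\delta^2)^{1/2}$. Then
\begin{equation}
u=\frac{1}{{\rm arcosh}(\gamma/\delta)}\ln\left|\frac{n-n_0+is}{n-n_0-is}\right|,\qquad
L(K)=\frac{2\pi\arctan(s/d)}{{\rm arcosh}(\gamma/\delta)}.
\end{equation}
At a fixed loss $\gamma$, the least attainable $\delta$ is therefore exponentially small in $1/\beta$.

The origin of the factor two is clearest without loss. The best medium without chirality has the Drude form $\epsilon=\mu=1-\omega_p^2/\omega^2$. The best chiral medium has $n_\pm=1\mp\omega_0/\omega$, so $\ln(1-n_+)$ varies half as fast with $\ln\omega$. The price is paid by the other polarization, which is never backward.

The gain does not depend on the singular behavior of this model at zero and infinite frequency. Take instead
\[
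n_+=1+\frac{\omega_0}{t_0-\omega}+\frac{\omega_0}{T+\omega},\qquad 0<t_0<T,
\]
which is also passive. It corresponds to
\begin{equation}
\epsilon=\mu=1+\frac{\omega_0t_0}{t_0^2-\omega^2}+\frac{\omega_0T}{T^2-\omega^2},\qquad
\kappa=\frac{\omega_0\omega}{t_0^2-\omega^2}-\frac{\omega_0\omega}{T^2-\omega^2}.
\end{equation}
These are two Condon oscillators \cite{co} of opposite handedness. The static $\epsilon$ and $\mu$ are finite, $\kappa(0)=0$, and $\kappa=O(\omega^{-3})$ at high frequency. As $t_0\to0$ and $T\to\infty$, the index tends to $1-\omega_0/\omega$ uniformly on any fixed band.

\section{Conclusions}

1. The rule for the sign of the GV extends to absorbing media with arbitrary tensors as the sharp inequality (\ref{t1}). The least damped wave can violate the rule only on bands whose fractional width is at most $2n''$.

2. The two refractive indices of any passive local medium obey the sum rule (\ref{t2}). It involves no static parameters or oscillator strengths, and it allows branch points of the indices.

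3. The sum rule is also sufficient. For every convex region of acceptable indices, it determines all pairs of finite band systems that a passive medium can realize.

4. The scalar bandwidth bounds hold in all such media when both polarizations are required. For one polarization, chirality doubles the logarithmic bandwidth, and this is optimal.

5. We have assumed a homogeneous medium without spatial dispersion, and Theorem 1 concerns only the least damped wave. The extremal media are given by their constitutive laws. We have not proposed microstructures that realize them.

\end{document}
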